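\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{\it Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hvol}{\widehat{\vol}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\codim}{\mathrm{codim}}

\begin{document}

\title[Local thresholds and homogeneous spaces]{Local stability thresholds and
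rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $\bQ$-Fano variety is rational homogeneous if and only if, at a
dense set of points, its local stability threshold is at most $1$ and is computed
by a divisor centered at the point. Neither smoothness nor K-semistability is
assumed. The first step is a local-to-global principle: a single such point
determines the global stability threshold. As applications, we obtain a form of
the Fujita--Liu volume bounds that needs no stability hypothesis, and we
characterize Hermitian symmetric spaces by equality in Fujita's integral
inequality. We also prove a sharp bound for the sum of the successive minima of
$-K_X$, attained at a general point exactly by $\bP^n$, the quadric and $(\bP^1)^n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \emph{$\bQ$-Fano variety} of dimension $n\geq 1$, that is, a complex
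projective klt variety with $-K_X$ ample. For a prime divisor $E$ over $X$ we write
$A(E)$ for its log discrepancy and set
\[
 S(E):=\frac{1}{((-K_X)^n)}\int_0^{\infty}\vol(-K_X-tE)\,dt.
\]
Then $X$ is K-semistable if and only if $A(E)\geq S(E)$ for all $E$
\cite{Fuj19,Li17}. From this inequality for the blow-up of a smooth point, Fujita
\cite{Fuj18} obtained the bound $((-K_X)^n)\leq (n+1)^n$. Liu \cite{Liu18} allowed
any valuation centered at any closed point $x$, and obtained
\begin{equation}\label{liu}
 ((-K_X)^n)\leq \Big(1+\frac1n\Big)^n\,\hvol(x,X),
\end{equation}
where $\hvol(x,X)$ is the local volume. He also proved that $\bP^n$ is the only
K-semistable $\bQ$-Fano variety of volume $(n+1)^n$. The next possible volume is now
known to be $2n^n$, attained only by the quadric and by $\bP^1\times\bP^{n-1}$
\cite{LM25,OAI26}.

All of these extremal varieties are homogeneous. However, the volume does not single
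out the other rational homogeneous spaces, because too much is lost in the passage
from $A(E)\geq S(E)$ to \eqref{liu}. In this paper we show that the inequality
$A(E)\geq S(E)$ itself does single them out, and that K-semistability need not be
assumed.

The \emph{local stability threshold} at a closed point $x$ is
\[
 \delta_x(X):=\inf\{A(E)/S(E): x\in c_X(E)\},
\]
where $c_X(E)\subset X$ is the closed center of $E$ (see \cite{AZ22}). The infimum
over all $E$ is the stability threshold $\delta(X)$ \cite{FO18,BJ20}. We call $x$ a
\emph{focal point} if the infimum defining $\delta_x(X)$ is attained by a divisor
whose center is exactly $\{x\}$. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a $\bQ$-Fano variety, and let $\Sigma(X)$ be the set of focal points $x$
with $\delta_x(X)\leq 1$. Then $\Sigma(X)$ is Zariski closed. Moreover,
$\Sigma(X)=X$ if and only if $X$ is a rational homogeneous space.
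\end{thm}

We point out two features of this statement.
\begin{itemize}
\item It assumes no group action, no smoothness and nothing about rational curves,
and the proof does not use the classification of homogeneous spaces.
\item To apply it, one only has to compare divisors whose centers pass through a
general point. No information is needed over the singular locus, or over any other
proper closed subset.
\end{itemize}
The second feature comes from a local-to-global principle.

\begin{thm}\label{localglobal}
Let $X$ be a $\bQ$-Fano variety and $x\in X$ a closed point with $\delta_x(X)\leq 1$.
Suppose that $A(v)=\delta_x(X)S(v)<\infty$ for some real valuation $v$ centered at
$x$. Then
\[
 \delta(X)=\delta_x(X).
\]
In particular, if $\delta_x(X)=1$ then $X$ is K-semistable. If $\delta_x(X)<1$, then
no other point of $X$ satisfies the hypotheses.
\end{thm}

The case $\delta_x(X)<1$ is close to Zhuang's theorem that a K-unstable Fano variety
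has a unique minimal optimal destabilizing center \cite{Zhu21}. As in that work, we
apply a connectedness theorem to a basis type divisor adapted to two valuations. The
case needed for Theorem \ref{main} is $\delta_x(X)=1$. There the pair is
asymptotically Calabi--Yau, so there is no room to perturb it. We create room by
discarding the basis elements on which $v$ is smallest.

On a K-semistable $\bQ$-Fano variety, we call a divisor $E$ \emph{neutral} if
$A(E)=S(E)$, and we call its center a \emph{neutral center}. The next theorem
describes neutral centers of every dimension.

\begin{thm}\label{centers}
Let $X$ be a K-semistable $\bQ$-Fano variety with K-polystable degeneration $X_0$.
Let $Z_d(X)$ be the union of the neutral centers of dimension at most $d$.
\begin{enumerate}
\item A nonempty intersection of two neutral centers is a neutral center.
\item The set $Z_d(X)$ is Zariski closed. If $Z_d(X)=X$, then $Z_d(X_0)=X_0$.
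\item Suppose that $X$ is K-polystable and $Z_{d-1}(X)\neq Z_d(X)=X$. Then there is a
neutral center $Y$ of dimension $d$, whose stabilizer $P$ in $H=\Aut^0(X)$ is
parabolic, such that the natural morphism $H\times^PY\to X$ is an isomorphism over
$X\setminus Z_{d-1}(X)$.
\end{enumerate}
\end{thm}

As a first application, the bounds of Fujita and Liu hold at focal points without
any stability assumption.

\begin{cor}\label{volume}
Let $X$ be a $\bQ$-Fano variety. Then \eqref{liu} holds at every focal point of $X$,
with at most one exception. If $X$ has two focal points, then
$((-K_X)^n)\leq(n+1)^n$, with equality if and only if $X\cong\bP^n$.
\end{cor}

For ordinary blow-ups, we obtain the equality case of the integral inequality behind
Fujita's bound.

\begin{thm}\label{hss}
Let $X$ be a K-semistable $\bQ$-Fano variety. For a smooth point $x$, let $F_x$ be
the exceptional divisor of the blow-up of $x$. Then equality holds in
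\begin{equation}\label{fujita}
 \int_0^\infty\vol(-K_X-tF_x)\,dt\leq n\,((-K_X)^n)
\end{equation}
for a Zariski dense set of points $x$ if and only if $X$ is a Hermitian symmetric
space of compact type.
\end{thm}

This may be compared with the Euler-symmetric varieties of Fu and Hwang \cite{FH20}.
There a $\bG_m$-action that is scalar on the tangent space at a general point is part
of the definition. Here it is produced from a numerical condition.

To state the last application, let $x$ be a smooth point. Let $B_t\subset X$ be the
common zero set of all sections $s\in H^0(X,-mK_X)$ with $m>0$, $mK_X$ Cartier and
$\mult_xs\geq mt$. The \emph{successive minima} of $-K_X$ at $x$ are
\[
 \tau_i(x):=\sup\{t\geq0:\codim\,B_t\geq i\},\qquad 1\leq i\leq n.
\]
These are a variant of the invariants of Ambro and Ito \cite{AI20}, who measure the
codimension at $x$ only. The largest one is the pseudo-effective threshold, and the
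smallest one is the Seshadri constant.

\begin{cor}\label{minima}
Let $X$ be a K-semistable $\bQ$-Fano variety. Then
\[
 \tau_1(x)+\dots+\tau_n(x)\leq n(n+1)
\]
at every smooth point $x$. Equality holds for a Zariski dense set of points if and
only if $X$ is $\bP^n$, a smooth quadric, or $(\bP^1)^n$.
\end{cor}

For the characterization of $\bP^n$ by the Seshadri constant alone, see \cite{LZ18}.

The scope of these results is limited: they are rigidity theorems. They do not improve
the known volume bounds for K-semistable varieties. They also fall short of the
principal open problems in this area, such as the arithmetic form of Fujita's bound
conjectured in \cite{AB24} and the K-stability of the explicit Fano manifolds listed in
\cite{XZ26}.

\medskip

Section \ref{prelim} collects the results that we quote. In Section \ref{proofs} we
prove Theorem \ref{localglobal}, describe the neutral centers by means of a slice of
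the K-moduli stack, and deduce Theorems \ref{centers} and \ref{main}. The
applications are proved in Section \ref{apps}.

\subsection*{Notation}
We work over $\bC$. We fix a sufficiently divisible integer $r>0$ and put $L=-rK_X$,
$R_m=R_m(X)=H^0(X,mL)$ and $N_m=\dim R_m$. A \emph{rational homogeneous space} is a
projective variety on which a connected linear algebraic group acts transitively.
For a cocharacter $\lambda$ of a reductive group $G$, we write $P_\lambda$ for the
parabolic subgroup of the identity component $G^0$ consisting of the elements $g$ for
which $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists.

\section{Preliminaries}\label{prelim}

\subsection{Basis type divisors}

An \emph{$m$-basis type divisor} is a $\bQ$-divisor
\[
 D=\frac{1}{mrN_m}\sum_{i=1}^{N_m}\mathrm{div}(s_i)\sim_\bQ-K_X,
\]
where $s_1,\dots,s_{N_m}$ is a basis of $R_m$. Let $v$ be a nontrivial real valuation
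with $A(v)<\infty$. The maximum $S_m(v)$ of $v(D)$ is attained by any basis adapted to
the filtration of $R_m$ defined by $v$. Two filtrations always admit a common adapted
basis (see \cite[Section 3]{AZ22}). We use the following facts from
\cite[Section 3]{BJ20}.
\begin{itemize}
\item The numbers $S_m(v)$ converge to a limit $S(v)>0$, which equals $S(E)$ when
$v=\ord_E$. The supremum $T(v)$ of $v(s)/mr$, over all $m>0$ and all nonzero
$s\in R_m$, is finite.
\item For every $\epsilon>0$ there is an $m_0$ such that
$S_m(v)\leq(1+\epsilon)S(v)$ for all $m\geq m_0$ and all $v$.
\end{itemize}
The second fact has the following immediate consequence.

\begin{lem}\label{klt}
If $0<c<\delta_x(X)$ and $m\gg0$, then $(X,cD)$ is klt in a neighborhood of $x$ for
every $m$-basis type divisor $D$.
\end{lem}

The Koll\'ar--Shokurov connectedness theorem \cite[Theorem 17.4]{Kol92} says that the
non-klt locus of a pair $(X,\Delta)$ is connected if $\Delta\geq 0$ and
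$-(K_X+\Delta)$ is ample. We use it in the following form.

\begin{lem}\label{connected}
Let $W\subset X$ be a finite set with ideal sheaf $I_W$, and let $b$ be a positive
multiple of $r$ such that $\cO_X(-bK_X)\otimes I_W$ is globally generated. Let
$\Gamma\sim_\bQ-\gamma K_X$ be effective, and let $a>0$ be a rational number with
$\gamma+ab<1$. Then the non-klt locus of $(X,\Gamma;I_W^a)$ is connected.
\end{lem}

\begin{proof}
Take an integer $k>a$ and general members $H_1,\dots,H_k$ of
$|\cO_X(-bK_X)\otimes I_W|$. By Bertini's theorem on a log resolution, the pair
$(X,\Gamma+\frac ak\sum H_i)$ has the same non-klt locus as $(X,\Gamma;I_W^a)$. The
connectedness theorem applies to this pair.
\end{proof}

Finally, recall that $\hvol(x,X)$ is the infimum of $A(E)^n\vol(\ord_E)$ over the
divisors $E$ centered at $x$. Liu's proof of \eqref{liu} rests on the estimate
\[
 S(E)\geq\frac{n}{n+1}\Big(\frac{((-K_X)^n)}{\vol(\ord_E)}\Big)^{1/n}
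\]
for such divisors, which does not use stability
(see \cite[proof of Theorem 21]{Liu18} and \cite[Theorem D]{BJ20}). Hence every
$\bQ$-Fano variety satisfies
\begin{equation}\label{deltavol}
 \delta_x(X)^n\,((-K_X)^n)\leq\Big(1+\frac1n\Big)^n\,\hvol(x,X).
\end{equation}

\subsection{Degenerations of K-semistable varieties}

A test configuration of $X$ induces a decreasing filtration on each $R_m$, whose
associated graded ring is the section ring of the central fiber.

\begin{thm}\label{dictionary}
Let $X$ be a K-semistable $\bQ$-Fano variety. Every neutral divisor $E$ induces a
nontrivial special test configuration of $X$ with K-semistable central fiber.
Conversely, every such test configuration is induced, up to base change, by a neutral
divisor $E$. The filtration of the test configuration is the filtration by $\ord_E$,
up to rescaling and a translation that is linear in $m$.
\end{thm}

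The first assertion is \cite[Theorem 4.1]{BX19} together with
\cite[Lemma 3.1]{LWX21}. A nontrivial special test configuration comes from a divisor
$E$ in the stated way, and its Futaki invariant is a positive multiple of $A(E)-S(E)$
\cite{BHJ17,Fuj19}. This invariant vanishes if the central fiber is K-semistable,
which gives the converse.

K-semistable $\bQ$-Fano varieties of fixed dimension and volume form an algebraic stack
$\cM$ of finite type with a separated good moduli space $M$. The closed points of $\cM$
are the K-polystable varieties, and their automorphism groups are reductive
(see \cite{ABHX20,Xu25}). Luna's slice theorem for stacks
\cite[Theorem 4.12]{AHR20} then gives the following.

\begin{thm}\label{slice}
Let $X_0$ be K-polystable and let $G=\Aut(X_0)$. The reduced fiber of $\cM\to M$ over
$[X_0]$ is a quotient stack $[N/G]$. Here $N$ is a reduced affine $G$-scheme of finite
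type with a fixed point $0$, corresponding to $X_0$, which lies in every nonempty closed
$G$-stable subset of $N$.
\end{thm}

Thus there is a $G$-equivariant flat family $\pi:\cX\to N$ whose fibers $X_w$ are the
K-semistable varieties with K-polystable degeneration $X_0$. For a cocharacter $\lambda$
of $G$, put
\[
 N_\lambda:=\{w\in N:\textstyle\lim_{t\to0}\lambda(t)w\text{ exists}\}.
\]
A special test configuration of $X_w$ with K-semistable central fiber is a morphism
$[\bA^1/\bG_m]\to\cM$. Its composition with $\cM\to M$ is constant, so it factors through
$[N/G]$. Every morphism $[\bA^1/\bG_m]\to[N/G]$ sending $1$ to $w$ is induced by
$t\mapsto\lambda(t)w$ for some $\lambda$ with $w\in N_\lambda$
\cite[Section 1.4]{HL14}. Hence these test configurations are exactly the pull-backs of
$\pi$ by such maps $\bA^1\to N$.

\section{Proofs of main theorems}\label{proofs}

\subsection{From one point to the whole variety}

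\begin{lem}\label{low}
Let $v$ be a valuation centered at a closed point $x$ with $A(v)<\infty$, and let $t>0$.
Then there is a $q_0>0$ such that, for $m\gg0$, every basis of $R_m$ has at least
$q_0N_m$ elements $s$ with $v(s)<mrt$.
\end{lem}

\begin{proof}
By the Izumi inequality \cite[Theorem 3.1]{Li18}, we have $v\leq C\,\ord_x$ on
$\cO_{X,x}$ for some $C>0$. Choose $0<\epsilon<t/C$ smaller than the Seshadri constant of
$-K_X$ at $x$. Then the restriction map
\[
 R_m\to\cO_X(mL)\otimes\cO_X/\fm_x^{\lfloor mr\epsilon\rfloor}
\]
is surjective for $m\gg0$, and it kills every section with $v(s)\geq mrt$. The dimension
of the target grows like a positive multiple of $m^n$, and so does $N_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localglobal}]
Write $\delta=\delta_x(X)\leq1$. Clearly $\delta(X)\leq\delta$. Suppose that some prime
divisor $F$ over $X$ satisfies
\[
 \eta:=\delta S(F)-A(F)>0 .
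\]
Fix a positive multiple $b$ of $r$ such that $\cO_X(-bK_X)\otimes\fm_x$ is globally
generated, and put $\mu=v(\fm_x)>0$. Choose $0<t<\mu/b$ and let $q_0$ be as in
Lemma \ref{low}. Then choose rational numbers $q$ and $a$ with
\begin{equation}\label{choice}
 0<q<\min\Big\{q_0,\frac{\eta}{T(F)}\Big\},\qquad \frac{qt}{\mu}<a<\frac qb .
\end{equation}

For $m\gg 0$, take a basis of $R_m$ adapted to both $v$ and $\ord_F$, and let $D_m$ be its
basis type divisor. Discard $\lfloor qN_m\rfloor$ basis elements $s$ with $v(s)<mrt$, and
let $D_m'\leq D_m$ be the sum of the remaining terms, with unchanged coefficients. Writing
$q_m=\lfloor qN_m\rfloor/N_m\leq q$, we have
\begin{gather*}
 D'_m\sim_\bQ-(1-q_m)K_X,\\
 v(D'_m)\geq S_m(v)-qt,\qquad \ord_F(D'_m)\geq S_m(F)-qT(F).
\end{gather*}
By \eqref{choice},
\[
 \delta S(v)-qt+a\mu>A(v),\qquad \delta S(F)-qT(F)>A(F),\qquad 1-q+ab<1 .
\]
Choose a rational number $c<\delta$ close to $\delta$, and then $m\gg0$. Since $c<1$, we
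obtain
\begin{gather}
 c\,v(D_m')+a\,v(\fm_x)>A(v),\qquad c\,\ord_F(D_m')>A(F),\label{nonklt}\\
 c(1-q_m)+ab<1.\label{ample}
\end{gather}

Let $B$ be the non-klt locus of $(X,cD'_m)$. It is closed, and it is nonempty by the
second inequality in \eqref{nonklt}. It does not contain $x$, by Lemma \ref{klt} and
$D_m'\leq D_m$. By the first inequality in \eqref{nonklt}, the non-klt locus of
$(X,cD_m';\fm_x^a)$ is $B\sqcup\{x\}$. In view of \eqref{ample}, this contradicts
Lemma \ref{connected}. Hence $\delta(X)=\delta$.

Now let $\delta<1$, and suppose that a second point $x'$ and a valuation $v'$ satisfy the
hypotheses. By what we have just proved, $\delta_{x'}(X)=\delta(X)=\delta$. Put
$W=\{x,x'\}$, choose $b$ as in Lemma \ref{connected}, and fix a rational $a>0$ with
$\delta+ab<1$. Let $D_m$ be the divisor of a basis adapted to $v$ and $v'$. For $c<\delta$
close to $\delta$ and $m\gg0$, the pair $(X,cD_m)$ is klt near $W$, while
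\[
 c\,v(D_m)+a\,v(I_W)>A(v),\qquad c\,v'(D_m)+a\,v'(I_W)>A(v').
\]
So $x$ and $x'$ are both isolated points of the non-klt locus of $(X,cD_m;I_W^a)$. This
again contradicts Lemma \ref{connected}.
\end{proof}

\subsection{Neutral centers}

We keep the notation of Theorem \ref{slice}. Choose $r$ so that $L=-rK_{\cX/N}$ is a
relatively very ample line bundle and the section ring of every fiber is generated in
degree one. By Kawamata--Viehweg vanishing, $\pi_*\cO_\cX(mL)$ is a $G$-equivariant vector
bundle with fibers $R_m(X_w)$. Put $U_m=R_m(X_0)$.

Since $G$ is reductive and $N$ is affine, the surjection
$H^0(N,\pi_*\cO_\cX(mL))\to U_m$ has an equivariant splitting. This gives an equivariant
map
\begin{equation}\label{trivial}
 U_m\otimes\cO_N\to\pi_*\cO_\cX(mL).
\end{equation}
The locus where it is not an isomorphism is closed, $G$-stable and misses $0$, so it is
empty. We thus identify $R_m(X_w)$ with $U_m$ for every $w$. In particular we have an
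equivariant embedding $\cX\subset N\times\bP$, where $\bP$ is the projective space with
$H^0(\bP,\cO(1))=U_1$.

Let $\lambda$ be a nontrivial cocharacter of $G$. Write $U_m=U_m^{\min}\oplus U_m^{>}$,
where $U_m^{\min}$ is the weight space of smallest $\lambda$-weight and $U_m^>$ is the sum
of the other weight spaces. Let $\Pi_\lambda\subset\bP$ be the linear subspace defined by
$U_1^>$. It is a proper subspace, because $\lambda$ acts nontrivially on $X_0$, and it is
fixed pointwise by $\lambda$. The group $P_\lambda$ preserves both $\Pi_\lambda$ and
$N_\lambda$.

\begin{lem}\label{linear}
The neutral centers of $X_w$ are exactly the intersections $X_w\cap\Pi_\lambda$, where
$\lambda$ is a nontrivial cocharacter of $G$ with $w\in N_\lambda$. For such $\lambda$,
\[
 \dim(X_w\cap\Pi_\lambda)=\dim(X_0\cap\Pi_\lambda).
\]
\end{lem}

\begin{proof}
By Theorem \ref{dictionary} and the discussion after Theorem \ref{slice}, the neutral
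divisors over $X_w$ are those attached to the test configurations $t\mapsto\lambda(t)w$.
Let $E$ be attached to $\lambda$. By \eqref{trivial}, the filtration of this test
configuration on $R_m(X_w)=U_m$ is the weight filtration
\[
 \cF^jU_m=\bigoplus_{i\geq j}\{s\in U_m:\lambda(t)s=t^is\}.
\]
In particular, the test configuration is nontrivial exactly when $\lambda$ is. Some
section of $mL$ has order zero along $E$. Hence the sections with $\ord_E(s)>0$ form the
subspace $U_m^>$, and $\bigoplus_mU_m^>$ is the homogeneous ideal of the center of $E$.

The associated graded ring of $\ord_E$ is the section ring of a fiber of $\pi$, so it is
generated in degree one. Fix a basis of $U_1$ consisting of weight vectors. Then every
$s\in U_m^>$ is a linear combination of monomials of positive order in this basis. Each
such monomial has a factor in $U_1^>$. So $U_1^>$ generates the ideal of the center, and
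$c_{X_w}(E)=X_w\cap\Pi_\lambda$.

The Hilbert polynomial of this center is given by $m\mapsto\dim U_m^{\min}$, which does not
depend on $w\in N_\lambda$. Since $0\in N_\lambda$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{centers}]
Write $X=X_w$, and embed $N$ equivariantly as a closed subset of a finite-dimensional
representation of $G$. If $\lambda$ lies in a maximal torus $T$, then $w\in N_\lambda$ means
that $\lambda$ is nonnegative on every $T$-weight occurring in $w$.

(1) Let the two centers be $X\cap\Pi_\lambda$ and $X\cap\Pi_{\lambda'}$, with
$w\in N_\lambda\cap N_{\lambda'}$. The parabolic subgroups $P_\lambda$ and $P_{\lambda'}$
contain a common maximal torus $T$. Conjugating $\lambda$ by an element of $P_\lambda$
changes neither $\Pi_\lambda$ nor $N_\lambda$, and the same holds for $\lambda'$. So we may
assume that both cocharacters lie in $T$. Then $w\in N_{\lambda+\lambda'}$. Since
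$\Pi_\lambda\cap\Pi_{\lambda'}\neq\emptyset$, some $T$-weight of $U_1$ minimizes $\lambda$
and $\lambda'$ simultaneously. The weights that minimize $\lambda+\lambda'$ are therefore
those that minimize both. It follows that $\lambda+\lambda'$ is nontrivial and that
$\Pi_{\lambda+\lambda'}=\Pi_\lambda\cap\Pi_{\lambda'}$. Now apply Lemma \ref{linear}.

(2) Fix a maximal torus $T\subset G$. As $\lambda$ runs over the nontrivial cocharacters of
$T$, the pair $(N_\lambda,\Pi_\lambda)$ takes finitely many values. The set
\[
 \cZ_\lambda:=\cX\cap(N_\lambda\times\Pi_\lambda)
\]
is closed and $P_\lambda$-stable. As $G/P_\lambda$ is projective, $G\cdot\cZ_\lambda$ is
closed. Let $\cZ$ be the union of the sets $G\cdot\cZ_\lambda$ with
$\dim(X_0\cap\Pi_\lambda)\leq d$. It is closed and $G$-stable. Every cocharacter is
conjugate to one in $T$, so by Lemma \ref{linear} the fiber of $\cZ$ over any $w'\in N$ is
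$Z_d(X_{w'})$. In particular, $Z_d(X)$ is closed.

The set of $w'$ with $Z_d(X_{w'})=X_{w'}$ is the complement of $\pi(\cX\setminus\cZ)$. It is
$G$-stable, and it is closed because the flat morphism $\pi$ is open. If it is nonempty,
it contains $0$.

(3) Here $X=X_0$ and $H=G^0$. By the proof of (2), $Z_d(X)$ is a finite union of closed
sets $H\cdot Y$, where $Y$ is a neutral center of dimension at most $d$ that is stable under
a parabolic subgroup. Since $X$ is irreducible, $X=H\cdot Y$ for one such $Y$. We have
$\dim Y=d$ because $Z_{d-1}(X)\neq X$. The stabilizer $P$ of $Y$ is parabolic, so
$H\times^PY\to X$ is a surjective morphism of projective varieties.

If $x\notin Z_{d-1}(X)$ lies on two translates of $Y$, then by (1) their intersection is a
neutral center through $x$. It has dimension $d$, so the two translates coincide. Thus our
morphism is bijective over $X\setminus Z_{d-1}(X)$. As $X$ is normal, it is an isomorphism
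there.
\end{proof}

\begin{rem}
The morphism in (3) need not be an isomorphism. Let $X$ be the quotient of $\bP^3$ by
$\mathrm{diag}(1,1,-1,-1)$. Then $d=1$, the center $Y$ is the image of a line meeting both
fixed lines, and $H/P=\bP^1\times\bP^1$, whereas $X$ has Picard number one.
\end{rem}

\subsection{Homogeneous spaces}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is not K-semistable, then $\Sigma(X)$ has at most one point by
Theorem \ref{localglobal}. If $X$ is K-semistable, then $\Sigma(X)=Z_0(X)$, which is closed
by Theorem \ref{centers}(2).

Suppose that $\Sigma(X)=X$. Then $X$ is K-semistable and $Z_0(X)=X$, so $Z_0(X_0)=X_0$ by
Theorem \ref{centers}(2). By Theorem \ref{centers}(3) with $d=0$, the variety $X_0$ is
rational homogeneous. Hence it is smooth, and $H^1(X_0,T_{X_0})=0$ \cite{Bot57}. In a test
configuration that degenerates $X$ to $X_0$, all fibers near the central one are therefore
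isomorphic to $X_0$. Thus $X\cong X_0$.

Conversely, a rational homogeneous space $X$ is K\"ahler--Einstein, hence K-polystable
\cite{Ber16}. A general cocharacter $\lambda$ of a maximal torus of $\Aut(X)$ has finitely
many fixed points. The neutral center $X\cap\Pi_\lambda$ is irreducible and fixed pointwise
by $\lambda$, so it is a point. By homogeneity, $\Sigma(X)=Z_0(X)=X$.
\end{proof}

\section{Applications}\label{apps}

\subsection{Volume bounds without stability}

\begin{proof}[Proof of Corollary \ref{volume}]
If \eqref{liu} fails at $x$, then $\delta_x(X)<1$ by \eqref{deltavol}. By
Theorem \ref{localglobal}, this happens for at most one focal point.

Suppose that $X$ has two focal points and that $((-K_X)^n)\geq(n+1)^n$. We have
$\hvol(x,X)\leq n^n$ at every point \cite[Theorem 1.6]{LX19}, so \eqref{deltavol} gives
$\delta_x(X)\leq1$ at both focal points. By Theorem \ref{localglobal}, both thresholds equal
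$1$ and $X$ is K-semistable. A K-semistable $\bQ$-Fano variety of volume at least $(n+1)^n$
is $\bP^n$ \cite[Theorem 36]{Liu18}.
\end{proof}

\begin{rem}
The exception does occur. Let $X=\bP(1,\dots,1,a)$ with $n,a\geq2$. The toric formula of
\cite[Section 7]{BJ20} gives $\delta(X)=(n+1)/(n+a)$, and this value is attained by the
blow-up of the vertex. So the vertex is focal. The volume of $X$ is $(n+a)^n/a$, while the
right hand side of \eqref{liu} at the vertex is $(n+1)^n/a$.
\end{rem}

\subsection{Hermitian symmetric spaces}

\begin{proof}[Proof of Theorem \ref{hss}]
Since $A(F_x)=n$, equality in \eqref{fujita} means that $F_x$ is neutral. Suppose that this
holds on a dense set. By Theorem \ref{main}, $X$ is rational homogeneous, so $X=X_0$. Fix
$x$ with $F_x$ neutral. By the proof of Lemma \ref{linear}, there is a cocharacter $\lambda$
of $\Aut(X)$ that fixes $x$ and whose weight filtration on $R_1$ is the filtration by
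$\mult_x$, up to rescaling and translation. Let $s_0$ be a weight vector that does not vanish
at $x$. The weight vectors $s$ with $\mult_xs=1$ all have the same weight, which differs from
that of $s_0$. The functions $s/s_0$ span $\fm_x/\fm_x^2$, because $L$ is very ample. Hence
$\lambda$ acts on $T_xX$ by a nontrivial scalar character.

Choose a maximal compact subgroup of $\Aut^0(X)$ containing $\lambda(S^1)$, and a K\"ahler
metric invariant under it. This subgroup is transitive on $X$, and some element of
$\lambda(S^1)$ acts on $T_xX$ as $-1$. So $X$ is Hermitian symmetric. It is of compact type
because it is Fano.

Conversely, let $X$ be Hermitian symmetric of compact type. Each point $x$ is fixed by a
$\bG_m$-action that is scalar and nontrivial on $T_xX$. In local coordinates that linearize
the action, we see that the weight of an eigensection is an affine function of its
multiplicity at $x$. Thus, after inverting the action if necessary, the product test
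configuration is induced by $F_x$. So $F_x$ is neutral by Theorem \ref{dictionary}.
\end{proof}

\subsection{Successive minima}

The next lemma is a geometric analogue of one half of Zhang's inequality on successive minima
\cite{Zha95}.

\begin{lem}\label{zhang}
At a smooth point $x$ of a $\bQ$-Fano variety, $\sum_i\tau_i(x)\leq(n+1)S(F_x)$.
\end{lem}

\begin{proof}
Fix rational numbers $0<t_i<\tau_i(x)$. For $m$ sufficiently divisible, the sections of
$-mK_X$ with multiplicity at least $mt_i$ at $x$ have a base locus of codimension at least
$i$. We can therefore choose such sections $s_1,\dots,s_n$ in turn so that $s_1,\dots,s_i$
cut out a set of codimension $i$. Add a section $s_0$ of $-mK_X$ so that $s_0,\dots,s_n$ have
no common zero.

The ring $\bigoplus_kH^0(X,-kmK_X)$ is finite over the polynomial ring $\bC[s_0,\dots,s_n]$.
Choose homogeneous elements $e_j$ that freely generate a submodule of full rank. The products
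of the $e_j$ with monomials in the $s_i$ are linearly independent, and in degree $k$ they make
up a fraction $1-o(1)$ of a basis. The average exponent of each $s_i$ in these products is
$k/(n+1)+O(1)$. Letting $k\to\infty$ gives $S(F_x)\geq\frac1{n+1}\sum_i t_i$.
\end{proof}

Let $X$ be a Hermitian symmetric space of compact type and let $x\in X$. For $0\leq k\leq n$,
let $c_k$ be the least integer such that the morphisms $f:\bP^1\to X$ with $f(0)=x$ and
$\deg f^*(-K_X)\leq c_k$ sweep out a set of dimension at least $k$. Constant maps are allowed,
so $c_0=0$. Put
\[
 \bar c(X):=\frac1{n+1}\sum_{k=0}^nc_k .
\]

\begin{lem}\label{curves}
We have $\bar c(X)\leq n$. Equality is possible only for $\bP^n$, the quadric and $(\bP^1)^n$.
\end{lem}

\begin{proof}
Suppose first that $X$ is irreducible, of rank $\rho$ and with root multiplicities $a$ and
$b$, where $a\geq1$ if $\rho\geq2$. Put $u=a(\rho-1)$. We use the following standard facts
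\cite{Loo77}. The Fano index of $X$ is $\iota=2+u+b$. In the Harish-Chandra chart centered at
$x$, the elements of rank at most $j$ form a subvariety of codimension
\[
 n_j=(\rho-j)\Big(1+b+\frac{a(\rho-j-1)}2\Big),\qquad n_0=n.
\]
The closure of the line through $x$ and an element of rank $j$ is a rational curve of
anticanonical degree $j\iota$. Hence $c_k\leq j\iota$ whenever $k\leq n-n_j$, and so
$\sum_kc_k\leq\iota\sum_{j<\rho}n_j$. A direct computation gives
\[
 n(n+1)-\iota\sum_{j=0}^{\rho-1}n_j
 =\frac\rho2\Big((\rho-1)\,b(b+1)+\frac{(\rho-2)\,u\,(u+4b+2)}6\Big).
\]
The right hand side is nonnegative. It vanishes only if $\rho=1$, which gives $\bP^n$, or if
$\rho=2$ and $b=0$, which gives the quadrics.

Now let $X=X'\times X''$, where $X'$ is any irreducible factor, and use induction on the number
of factors. Primes refer to the two factors. Pairing maps to $X'$ and $X''$ shows that
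$c_{i+j}\leq c_i'+c_j''$. Choose $p$ uniformly in $[0,1]$ and, given $p$, let $i$ and $j$ be
independent binomial variables with parameters $(n',p)$ and $(n'',p)$. Then each of $i$, $j$
and $i+j$ is uniformly distributed on its range, and every pair $(i,j)$ has positive
probability. Taking expectations, we get
\[
 \bar c(X)\leq\bar c(X')+\bar c(X'')\leq n'+n''=n .
\]
If equality holds, then $c_{i+j}=c_i'+c_j''$ for all $i$ and $j$, and $\bar c(X')=n'$. The first
condition gives $c'_{i+1}-c_i'=c_1''$ for all $i<n'$, so $c'_i=ic'_1$. The second then gives
$c_1'=2$. Thus $X'$ has index $2$, that is, $X'=\bP^1$. As $X'$ was an arbitrary factor,
$X=(\bP^1)^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minima}]
The inequality follows from Lemma \ref{zhang} and $S(F_x)\leq n$. If equality holds on a dense
set, then $X$ is Hermitian symmetric by Theorem \ref{hss}. A curve through $x$ of anticanonical
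degree less than $t$ is contained in $B_t$, so $\tau_{n+1-k}(x)\leq c_k$. Hence
$\bar c(X)\geq n$, and Lemma \ref{curves} leaves only the three listed varieties.

Each of them gives equality. On $\bP^n$, the hyperplanes through $x$ show that
$\tau_i\geq n+1$ for all $i$. On the quadric, the hyperplane sections through $x$ show that
$\tau_i\geq n$ for all $i$, and the tangent hyperplane section shows that $\tau_1\geq2n$. On
$(\bP^1)^n$, take affine coordinates $z_i$ centered at $x$. The anticanonical sections divisible
by $\prod_{i\in I}z_i^2$ for some $I$ with $|I|=k$ have multiplicity at least $2k$ at $x$, and
their common zero set has dimension $k-1$. So $\tau_{n+1-k}\geq2k$. In each case the lower bounds
add up to $n(n+1)$.
\end{proof}

\end{document}
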